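# A short proof of the error bound for least-squares regression with Malliavin weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gobet and Turkedjiev (*Bernoulli* **22** (2016) 530–562) bounded the error of their Malliavin weights least-squares algorithm for backward stochastic differential equations by weighted time averages of local regression errors. We give a short, self-contained proof of their theorem under the same hypotheses. An elementary inequality based on leverages replaces the covering-number estimate, and one Neumann series replaces the chain of Gronwall lemmas. The resulting bound is stronger than the original: it has no logarithmic factor.

**Keywords:** backward stochastic differential equations; empirical regression; leverage; Malliavin weights; non-asymptotic error bounds.

## 1. Introduction

### 1.1. Setting

Fix a filtered probability space and a grid $0=t_0<\dots<t_N=T$. Write $\Delta_i=t_{i+1}-t_i$ and $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_{t_i}]$. The data are an adapted Markov chain $(X_i)$ in $\mathbb R^d$, square integrable weights $H^{(i)}_j$ in $\mathbb R^q$ for $i<j$, a terminal value $\xi$ and a driver $f$. They determine $Y_N=\xi,Z_{N-1},Y_{N-1},\dots$ through

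$$
\begin{aligned}
Y_i&=\mathbb E_i\Big[\xi+\sum_{j=i}^{N-1}f_j(X_j,Y_{j+1},Z_j)\Delta_j\Big],\\
Z_i&=\mathbb E_i\Big[\xi H^{(i)}_N+\sum_{j=i+1}^{N-1}f_j(X_j,Y_{j+1},Z_j)H^{(i)}_j\Delta_j\Big].
\end{aligned}\tag{1.1}
$$

This system discretizes the representation of backward stochastic differential equations due to Ma and Zhang [11]. The Malliavin weights least-squares (MWLS) algorithm of Gobet and Turkedjiev [4] solves it by truncated empirical regressions, with a fresh cloud of simulations at each date. Their main result, [4, Theorem 3.10], bounds its error at every date.

### 1.2. Contributions

We reprove that result, as Theorem 3.3 below, without using any lemma of [4] or any outside estimate. The argument is simpler in three places.

- **From the sample to the law.** The original proof imports a uniform concentration bound from [5], which rests on the covering-number theory of [7, Chapter 9]. We observe that it is enough to control the truncated error under the law by the *untruncated* error on the sample. This comparison has a short direct proof (Proposition 3.5).
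- **The error decomposition.** The original proof introduces three auxiliary regressions and an auxiliary dynamic programming equation. We apply one regression inequality, once to $Y$ and once to $Z$.
- **Propagation in time.** The original proof improves the exponent of a singular kernel by iteration, then introduces exponential weights, and then restores the singularity. We sum a Neumann series (Lemma 2.2).

The factor $2028\log(3M)$ in the local errors of [4] becomes $48$. Appendix A.3 checks that the other constants of [4] are recovered as well.

The overall plan, which is to condition on the later clouds, compare the two norms and apply a Gronwall inequality, comes from [4, 5]. We know of no other proof of the theorem. The later analyses [3, 6] concern algorithms that sample differently.

Our tools also have precedents. Iterating a weakly singular kernel is classical [8, Lemma 7.1.1], [1], and Lemma 3.4 is a form of [7, Theorem 11.1]. Bounding the mean leverage by exchangeability is the device of Forster and Warmuth [2]. Mourtada, Vaškevičius and Zhivotovskiy [13] used it to remove the logarithm for a single truncated regression. Their result needs independent observations, whereas the responses in the $Y$-regression of MWLS depend on the whole current cloud. We therefore combine leverages with symmetrization and contraction [9, 12] under a quadratic penalty, in the spirit of Liang, Rakhlin and Sridharan [10]. Symmetrization and contraction are also applied to clipped squares in [14, Proposition 3.4], under an assumption on the law. We have not seen Proposition 3.5 itself stated elsewhere.

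### 1.3. Notation

We write $|\cdot|$ for the Euclidean norm, $|U|_2=(\mathbb E|U|^2)^{1/2}$ and $|U|_{2,k}=(\mathbb E_k|U|^2)^{1/2}$. The map $\mathcal T_L$ clips each coordinate to $[-L,L]$. We set $\tau_j=T-t_j$, and $\mu_j$ is the law of $X_j$. Inequalities between sequences hold term by term.

### 1.4. Assumptions

These are the hypotheses of [4, Theorem 3.10].

**(A$_\xi$)** $\xi=\Phi(X_N)$ with $\Phi$ bounded and measurable. We put $C_\xi=\operatorname{ess\,sup}|\xi|$.

**(A$_F$)** Each $f_j$ is measurable. There are $\theta_L,\theta_c\in(0,1]$ and finite $L_f,C_f,R_\pi$ such that $\Delta_{j+1}\le R_\pi\Delta_j$ and

$$
|f_j(x,y,z)-f_j(x,y',z')|\le L_f\,\tau_j^{(\theta_L-1)/2}\big(|y-y'|+|z-z'|\big),\qquad |f_j(x,0,0)|\le C_f\,\tau_j^{\theta_c-1}.
$$

**(A$_H$)** For $i<j$, $\mathbb E_iH^{(i)}_j=0$ and $|H^{(i)}_j|_{2,i}\le C_M(t_j-t_i)^{-1/2}$.

**(A$_X$)** For each $i<N$ there is a $\sigma$-algebra $\mathcal G_i$, independent of $\mathcal F_{t_i}$, such that $X_j$ and $H^{(i)}_j$, $j>i$, are the values at $X_i$ of $\mathcal G_i\otimes\mathcal B(\mathbb R^d)$-measurable maps.

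By (A$_H$) and the Cauchy–Schwarz inequality, for real $U\in L^2$ and any $\sigma$-algebra $\mathcal H\subset\mathcal F_{t_i}$,

$$
\big|\mathbb E[UH^{(i)}_j\mid\mathcal H]\big|\le C_M(t_j-t_i)^{-1/2}\,\mathbb E[U^2\mid\mathcal H]^{1/2}.\tag{1.2}
$$

## 2. Stability

### 2.1. Gronwall type inequalities

Put $\beta=\theta_L/2$ and $a_j=\Delta_j\tau_j^{\beta-1/2}$. For a nonnegative sequence $v$, define

$$
(I_1v)_k=\sum_{j=k}^{N-1}a_jv_j,\qquad (I_{1/2}v)_k=\sum_{j=k+1}^{N-1}\frac{a_jv_j}{\sqrt{t_j-t_k}} .
$$

The next two lemmas are proved in Appendix A.1.

**Lemma 2.1.** *For $\alpha\in(0,1]$ and $\gamma>0$, let $B_{\alpha,\gamma}=(1+R_\pi)^{(1-\gamma)_+}\int_0^1(1-s)^{\alpha-1}s^{\gamma-1}\,ds$. For $k<r\le N$,*

$$
\sum_{k<j<r}\Delta_j(t_r-t_j)^{\alpha-1}(t_j-t_k)^{\gamma-1}\le B_{\alpha,\gamma}(t_r-t_k)^{\alpha+\gamma-1}.
$$

*If $\gamma\ge1$, the sum may include $j=k$, with $0^0=1$.*

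**Lemma 2.2.** *For $\gamma\in\{\frac12,1\}$ and $c\ge0$, the constant*

$$
G_\gamma(c)=\sum_{n\ge0}(cT^\beta)^n\prod_{i=0}^{n-1}B_{\beta,\gamma+i\beta}
$$

*is finite. If finite nonnegative sequences satisfy $u\le w+cI_{1/2}u$ on $\{k,\dots,N-1\}$, then $(I_\gamma u)_k\le G_\gamma(c)(I_\gamma w)_k$.*

### 2.2. Stability and almost sure bounds

The following statement will control both the solution and the error.

**Proposition 2.3.** *Fix $k<N$ and $\ell\ge0$. Let $p_j,p_j^0$ for $k\le j\le N$, and $s_j,s_j^0,g_j$ for $k\le j<N$, be finite and nonnegative. Set*

$$
u_j=g_j+\ell(p_{j+1}+s_j),\qquad w_j=g_j+\ell(p^0_{j+1}+s^0_j),\qquad c=\ell(C_M+\sqrt T).
$$

*If $p\le p^0+I_1u$ and $s\le s^0+C_MI_{1/2}u$, then*

$$
p_k\le p_k^0+G_1(c)(I_1w)_k,\qquad s_k\le s_k^0+C_MG_{1/2}(c)(I_{1/2}w)_k .
$$

*Proof.* Since $(I_1u)_{j+1}\le\sqrt T\,(I_{1/2}u)_j$, the hypotheses give $u\le w+cI_{1/2}u$. Apply Lemma 2.2. ∎

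**Corollary 2.4.** *For $k<N$, let $\eta_k=\operatorname{ess\,sup}|\xi-\mathbb E_k\xi|_{2,k}\le C_\xi$. With $c=L_f(C_M+\sqrt T)$, put*

$$
\rho_{\gamma,k}=G_\gamma(c)\,\tau_k^{\gamma-1}\Big(C_fB_{\theta_c,\gamma}\tau_k^{\theta_c}+L_fC_\xi B_{\beta+1/2,\gamma}\tau_k^{\beta+1/2}+L_fC_M\eta_kB_{\beta,\gamma}\tau_k^{\beta}\Big).
$$

*Then, almost surely,*

$$
|Y_k|\le C_\xi+\rho_{1,k},\qquad |Z_k|\le C_M\big(\eta_k\tau_k^{-1/2}+\rho_{1/2,k}\big).\tag{2.1}
$$

*Proof.* By backward induction, all $Y_j$ and $Z_j$ are bounded. Fix $k$ and take

$$
p_j=|Y_j|_{2,k},\qquad s_j=|Z_j|_{2,k},\qquad \ell=L_f,\qquad g_j=C_f\tau_j^{\theta_c-\beta-1/2}.
$$

Then (A$_F$) gives $\Delta_j|f_j(X_j,Y_{j+1},Z_j)|_{2,k}\le a_ju_j$. For $j\ge k$, (A$_H$) allows us to replace $\xi$ by $\xi-\mathbb E_k\xi$ in the formula for $Z_j$. Hence (1.1) and (1.2) yield the hypotheses of Proposition 2.3 almost surely, with $p_j^0=C_\xi$ and $s_j^0=C_M\eta_k\tau_j^{-1/2}$. For this choice,

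$$
a_jw_j=\Delta_j\big(C_f\tau_j^{\theta_c-1}+L_fC_\xi\tau_j^{\beta-1/2}+L_fC_M\eta_k\tau_j^{\beta-1}\big).
$$

Lemma 2.1 with $r=N$ now gives $G_\gamma(c)(I_\gamma w)_k\le\rho_{\gamma,k}$. ∎

## 3. Monte Carlo regression scheme

### 3.1. Preliminaries

By (A$_X$), applying $\mathbb E_k$ to an integrable function of the path

$$
\mathbf X^{(k)}=(H^{(k)}_{k+1},\dots,H^{(k)}_N,X_k,\dots,X_N)
$$

produces a function of $X_k$. Backward induction therefore gives $Y_k=y_k(X_k)$ and $Z_k=z_k(X_k)$ for measurable functions $y_k,z_k$, with $y_N=\Phi$.

For a path $(h_{k+1},\dots,h_N,x_k,\dots,x_N)$, define $\varphi_j=f_j(x_j,y_{j+1}(x_{j+1}),z_j(x_j))$ and

$$
S_{Y,k}=\Phi(x_N)+\sum_{j=k}^{N-1}\varphi_j\Delta_j,\qquad S_{Z,k}=\Phi(x_N)h_N+\sum_{j=k+1}^{N-1}\varphi_jh_j\Delta_j.\tag{3.1}
$$

Evaluated along $\mathbf X^{(k)}$, these satisfy $\mathbb E[S_{Y,k}\mid X_k]=y_k(X_k)$ and $\mathbb E[S_{Z,k}\mid X_k]=z_k(X_k)$.

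Let $C_{y,k}$ and $C_{z,k}$ be any finite deterministic almost sure bounds for $|Y_k|$ and $|Z_k|$. One may take (2.1) with $C_{y,N}=C_\xi$, or the levels used in [4] (see Appendix A.3). For $k<N$ we choose versions of $y_k,z_k$ that obey these bounds everywhere.

### 3.2. Algorithm

For each $k<N$, fix linear spaces $\mathcal K_{Y,k}$ and $\mathcal K_{Z,k}$ of $\mu_k$-square integrable functions on $\mathbb R^d$. They have values in $\mathbb R$ and $\mathbb R^q$, and dimensions $K_{Y,k}$ and $K_{Z,k}$.

The cloud $\mathcal C_k$ consists of $M_k$ independent copies of $\mathbf X^{(k)}$. The clouds are independent of each other and of the original variables. We write $\|\cdot\|_{k,M}$ for the root mean square over $\mathcal C_k$, where a function on $\mathbb R^d$ is evaluated at $x_k$. We write $\|\cdot\|_k$ for the norm of $L^2(\mu_k)$.

**Definition 3.1 (MWLS).** Set $\hat y_N=\Phi$. Let $\hat\varphi_j,\hat S_{Y,k},\hat S_{Z,k}$ be defined as in (3.1), with $(\hat y,\hat z)$ in place of $(y,z)$. For $k=N-1,\dots,0$:

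1. let $\psi_{Z,k}$ minimize $\|\psi-\hat S_{Z,k}\|_{k,M}$ over $\mathcal K_{Z,k}$, and put $\hat z_k=\mathcal T_{C_{z,k}}\psi_{Z,k}$;
2. let $\psi_{Y,k}$ minimize $\|\psi-\hat S_{Y,k}\|_{k,M}$ over $\mathcal K_{Y,k}$, and put $\hat y_k=\mathcal T_{C_{y,k}}\psi_{Y,k}$.

Ties may be broken by any measurable rule based on $\mathcal C_k,\dots,\mathcal C_{N-1}$.

The responses are controlled by the next lemma, proved in Appendix A.2.

**Lemma 3.2.** *Let $F_j=C_f\tau_j^{\theta_c-1}+L_f\tau_j^{\beta-1/2}(C_{y,j+1}+\sqrt q\,C_{z,j})$ and*

$$
\bar C_{y,k}=C_\xi+\sum_{j=k}^{N-1}F_j\Delta_j,\qquad \bar C_{z,k}=C_M\Big(\frac{C_\xi}{\sqrt{\tau_k}}+\sum_{j=k+1}^{N-1}\frac{F_j\Delta_j}{\sqrt{t_j-t_k}}\Big).
$$

*Along $\mathbf X^{(k)}$ we have, almost surely,*

$$
|S_{Y,k}|\le\bar C_{y,k},\qquad \mathbb E\big[|\hat S_{Z,k}|^2\mid X_k,\mathcal C_{k+1},\dots,\mathcal C_{N-1}\big]\le\bar C_{z,k}^2.
$$

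*With the levels (2.1), or those of [4],*

$$
\bar C_{y,k}+\sqrt{\tau_k}\,\bar C_{z,k}\le C\,(C_\xi+C_f\tau_k^{\theta_c}),
$$

*where $C$ depends only on $L_f,C_M,q,T,R_\pi,\theta_L,\theta_c$.*

### 3.3. Main result: error analysis

For $k<N$, define the regression errors

$$
\mathcal R^Y_k=\inf_{\phi\in\mathcal K_{Y,k}}\|\phi-y_k\|_k+\bar C_{y,k}\sqrt{\frac{K_{Y,k}}{M_k}},\qquad
\mathcal R^Z_k=\inf_{\phi\in\mathcal K_{Z,k}}\|\phi-z_k\|_k+\bar C_{z,k}\sqrt{\frac{K_{Z,k}}{M_k}},
$$

and the interdependence errors

$$
\mathcal D^Y_k=C_{y,k}\sqrt{\frac{48(K_{Y,k}+1)}{M_k}},\qquad \mathcal D^Z_k=C_{z,k}\sqrt{\frac{48\,q\,(K_{Z,k}+1)}{M_k}} .
$$

Put $\mathcal R^Y_N=\mathcal D^Y_N=0$. The local error is

$$
\mathcal E(k)=\mathcal R^Y_{k+1}+\mathcal R^Z_k+L_f(\mathcal D^Y_{k+1}+\mathcal D^Z_k).
$$

**Theorem 3.3 (Global error of MWLS).** *Let $c=\sqrt2L_f(C_M+\sqrt T)$ and*

$$
\Gamma_y=(1\vee\sqrt2L_f)\,G_1(c),\qquad \Gamma_z=C_M(1\vee\sqrt2L_f)\,G_{1/2}(c).
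$$

*For every $k<N$,*

$$
\big(\mathbb E\|\hat y_k-y_k\|_{k,M}^2\big)^{1/2}\le\mathcal R^Y_k+\Gamma_y\sum_{j=k}^{N-1}\frac{\mathcal E(j)\Delta_j}{(T-t_j)^{(1-\theta_L)/2}},\tag{3.2}
$$

$$
\big(\mathbb E\|\hat z_k-z_k\|_{k,M}^2\big)^{1/2}\le\mathcal R^Z_k+\Gamma_z\sum_{j=k+1}^{N-1}\frac{\mathcal E(j)\Delta_j}{(T-t_j)^{(1-\theta_L)/2}\sqrt{t_j-t_k}}.\tag{3.3}
$$

*The same errors measured in $\|\cdot\|_k$ are at most $\sqrt2$ times these right-hand sides, plus $\mathcal D^Y_k$ and $\mathcal D^Z_k$ respectively.*

*Discussion.* The local error of [4] is $\mathcal E(k)$ with $48$ replaced by $2028\log(3M)$, where $M$ is the size of the cloud concerned. Thus (3.2) and (3.3) contain the original estimates, and the complexity analysis in [4, Section 3.5] applies unchanged. The constants $\Gamma_y,\Gamma_z$ depend only on $L_f,C_M,T,\theta_L,R_\pi$.

### 3.4. Proof of Theorem 3.3

#### 3.4.1. Preliminary results

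In this subsection $X^1,\dots,X^M$ are independent with law $\mu$. The norms $\|\cdot\|_M$ and $\|\cdot\|_\mu$ are the empirical and the $L^2(\mu)$ norms.

**Lemma 3.4.** *Let $(X^m,S^m)_{m\le M}$ be independent copies of $(X,S)$, with $S$ square integrable in $\mathbb R^l$. Suppose that $\mathbb E[S\mid X]=s(X)$ and $\mathbb E[|S-s(X)|^2\mid X]\le\sigma^2$. Let $\psi$ be a least-squares fit of the $S^m$ in a space $\mathcal K$ of dimension $K$. For every $\mathbb R^l$-valued $v\in L^2(\mu)$,*

$$
\big(\mathbb E\|\psi-v\|_M^2\big)^{1/2}\le\inf_{\phi\in\mathcal K}\|\phi-v\|_\mu+\|s-v\|_\mu+\sigma\sqrt{K/M}.
$$

*Proof.* Identify functions with their values on the sample, and let $\Pi$ be the orthogonal projection onto $\mathcal K$ for $\|\cdot\|_M$. Then

$$
\psi-v=(\Pi v-v)+\Pi(s-v)+\Pi(S-s).
$$

The first two terms have norms at most $\|\phi-v\|_M$, for any fixed $\phi\in\mathcal K$, and $\|s-v\|_M$. For the third, condition on the $X^m$. The vectors $S^m-s(X^m)$ are then independent and centred. So the coefficient of $S-s$ along a unit vector $e$ has second moment at most $\sigma^2M^{-2}\sum_m|e_m|^2=\sigma^2/M$. Sum over an orthonormal basis of the range of $\Pi$, and conclude by the triangle inequality in $L^2$. ∎

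**Proposition 3.5.** *Let $V$ be a linear space of real measurable functions, of dimension at most $K$, and let $b\ge0$. Then*

$$
\mathbb E\sup_{\phi\in V}\Big\{\int\min(\phi^2,b^2)\,d\mu-2\|\phi\|_M^2\Big\}\le\frac{12\,b^2K}{M}.
$$

*Proof.* The case $b=0$ is trivial, so by scaling we take $b=1$. All suprema below are of continuous functions of $\phi$, or of ratios of such functions, and are measurable. The function $\chi(t)=\min(t^2,1)$ is $2$-Lipschitz. Put

$$
n=\lceil M/2\rceil,\qquad Q(\phi)=\sum_{m>n}\phi(X^m)^2 .
$$

Since $2n\ge M$ and $\chi(t)\le t^2$, the supremum in the statement is at most $W/n$, where

$$
W=\sup_{\phi\in V}\Big\{\sum_{m\le n}\Big(\int\chi(\phi)\,d\mu-\chi(\phi(X^m))\Big)-Q(\phi)\Big\}.
$$

It suffices to prove $\mathbb EW\le6K$.

*Symmetrization.* Replace the $m$th integral by $\chi(\phi(\tilde X^m))$, where the $\tilde X^m$ are new independent copies. By Jensen's inequality this can only increase $\mathbb EW$. Exchanging $X^m$ and $\tilde X^m$ does not affect $Q$, so the differences may be multiplied by independent uniform signs $\varepsilon_m$. Splitting the supremum in two, with $Q/2$ in each part, gives

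$$
\mathbb EW\le\mathbb E\sup_{\phi\in V}\Big\{2\sum_{m\le n}\varepsilon_m\chi(\phi(X^m))-Q(\phi)\Big\}.\tag{3.4}
$$

*Leverages.* For $m\le n$ let

$$
\lambda_m=\sup_{\phi\in V}\frac{\phi(X^m)^2}{\phi(X^m)^2+Q(\phi)},\qquad 0/0:=0 .
$$

This is the first diagonal entry of the orthogonal projection of $\mathbb R^{M-n+1}$ onto the subspace

$$
\{(\phi(X^m),\phi(X^{n+1}),\dots,\phi(X^M)):\phi\in V\}.
$$

The diagonal entries have the same law, and their sum is the rank. Hence

$$
\mathbb E\lambda_m\le\frac K{M-n+1}\le\frac Kn.\tag{3.5}
$$

Now freeze the sample, and let $A=\{m\le n:\lambda_m\le1/3\}$. An index $m\le n$ outside $A$ contributes at most $2\le6\lambda_m$ to the supremum in (3.4).

*Contraction.* For any real function $\Psi$ on $V$ and any point $x$,

$$
\begin{aligned}
\mathbb E_\varepsilon\sup_\phi\{\Psi(\phi)+2\varepsilon\chi(\phi(x))\}
&=\tfrac12\sup_{\phi,\phi'}\{\Psi(\phi)+\Psi(\phi')+2\chi(\phi(x))-2\chi(\phi'(x))\}\\
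&\le\tfrac12\sup_{\phi,\phi'}\{\Psi(\phi)+\Psi(\phi')+4|\phi(x)-\phi'(x)|\}\\
&=\mathbb E_\varepsilon\sup_\phi\{\Psi(\phi)+4\varepsilon\phi(x)\}.
\end{aligned}
$$

The last equality holds because the absolute value can be dropped by symmetry in $\phi,\phi'$. Apply this to the indices of $A$, one at a time. Their contribution, together with $-Q$, is then at most

$$
\mathbb E_\varepsilon\sup_{\phi\in V}\Big\{4\sum_{m\in A}\varepsilon_m\phi(X^m)-Q(\phi)\Big\}.\tag{3.6}
$$

Choose a basis $(\phi_i)$ of $V$ in which $Q(\sum_i\alpha_i\phi_i)=\sum_{i\le r}\alpha_i^2$. For $m\in A$ we have $\phi(X^m)^2\le\frac32\lambda_mQ(\phi)$ for all $\phi$. Thus $\phi_i(X^m)=0$ for $i>r$, and $\sum_{i\le r}\phi_i(X^m)^2\le\frac32\lambda_m$. Completing the square shows that (3.6) equals

$$
4\sum_{i\le r}\mathbb E_\varepsilon\Big(\sum_{m\in A}\varepsilon_m\phi_i(X^m)\Big)^2=4\sum_{m\in A}\sum_{i\le r}\phi_i(X^m)^2\le6\sum_{m\in A}\lambda_m .
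$$

Altogether $\mathbb EW\le6\sum_{m\le n}\mathbb E\lambda_m\le6K$, by (3.5). ∎

#### 3.4.2. Proof of Theorem 3.3

We work with the errors before truncation,

$$
p_k=\big(\mathbb E\|\psi_{Y,k}-y_k\|_{k,M}^2\big)^{1/2},\qquad s_k=\big(\mathbb E\|\psi_{Z,k}-z_k\|_{k,M}^2\big)^{1/2},\qquad p_N=0 .
$$

They are finite, because projections are contractions and the responses are square integrable. Truncation fixes $y_k,z_k$ and is $1$-Lipschitz, so $p_k$ and $s_k$ dominate the left-hand sides of (3.2) and (3.3). Put

$$
u_j=L_f(\mathcal D^Y_{j+1}+\mathcal D^Z_j)+\sqrt2L_f(p_{j+1}+s_j).
$$

**Step 1: from the sample to the law.** For each coordinate $l$,

$$
|\hat z_{l,k}-z_{l,k}|\le\min\big(|\psi_{l,Z,k}-z_{l,k}|,\,2C_{z,k}\big).
$$

The function $\psi_{l,Z,k}-z_{l,k}$ lies in a deterministic space of dimension at most $K_{Z,k}+1$. Apply Proposition 3.5 with $b=2C_{z,k}$ and sum over $l$. Argue in the same way for $\hat y_k$. Since the proposition is uniform in $\phi$, it does not matter how the fits depend on the cloud. We obtain

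$$
\big(\mathbb E\|\hat y_k-y_k\|_k^2\big)^{1/2}\le\sqrt2\,p_k+\mathcal D^Y_k,\qquad
\big(\mathbb E\|\hat z_k-z_k\|_k^2\big)^{1/2}\le\sqrt2\,s_k+\mathcal D^Z_k.\tag{3.7}
$$

By (A$_F$),

$$
\Delta_j|\hat\varphi_j-\varphi_j|\le L_fa_j\big(|\hat y_{j+1}-y_{j+1}|(x_{j+1})+|\hat z_j-z_j|(x_j)\big).\tag{3.8}
$$

So, along a copy of $\mathbf X^{(k)}$, $k\le j$, that is independent of $\mathcal C_j,\dots,\mathcal C_{N-1}$,

$$
\Delta_j|\hat\varphi_j-\varphi_j|_2\le a_ju_j.\tag{3.9}
$$

**Step 2: the error on $Y$.** Let $\Pi$ be the empirical projection onto $\mathcal K_{Y,k}$. On the cloud we have $\psi_{Y,k}=\Pi\hat S_{Y,k}$, and therefore

$$
\|\psi_{Y,k}-y_k\|_{k,M}\le\|\Pi S_{Y,k}-y_k\|_{k,M}+\sum_{j=k}^{N-1}\Delta_j\|\hat\varphi_j-\varphi_j\|_{k,M}.
$$

Take $L^2$ norms. The first term is at most $\mathcal R^Y_k$, by Lemma 3.2 and by Lemma 3.4 with $s=v=y_k$. For $j>k$, the $j$th summand is at most $a_ju_j$ by (3.9).

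For $j=k$, use (3.8). The function $\hat y_{k+1}$ is independent of $\mathcal C_k$, so (3.7) applies to it. The term in $\hat z_k$ is already an empirical error and is at most $s_k$. This summand is thus at most $a_ku_k$ too. Hence

$$
p_k\le\mathcal R^Y_k+(I_1u)_k.\tag{3.10}
$$

**Step 3: the error on $Z$.** Freeze the clouds $\mathcal C_{k+1},\dots,\mathcal C_{N-1}$. Then $\hat S_{Z,k}$ is a deterministic function of the path. Lemma 3.4 applies with $v=z_k$ and $\sigma=\bar C_{z,k}$. The regression function $\zeta$ of $\hat S_{Z,k}$ satisfies

$$
\zeta(X_k)-z_k(X_k)=\sum_{j=k+1}^{N-1}\Delta_j\,\mathbb E\big[(\hat\varphi_j-\varphi_j)H^{(k)}_j\mid X_k\big].
$$

Bound each term by (1.2). Then take the $L^2$ norm over the frozen clouds and use (3.9). This gives

$$
s_k\le\mathcal R^Z_k+C_M(I_{1/2}u)_k.\tag{3.11}
$$

**Step 4: conclusion.** Inequalities (3.10) and (3.11) are the hypotheses of Proposition 2.3, with

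$$
p^0=\mathcal R^Y,\qquad s^0=\mathcal R^Z,\qquad \ell=\sqrt2L_f,\qquad g_j=L_f(\mathcal D^Y_{j+1}+\mathcal D^Z_j).
$$

Here $w_j\le(1\vee\sqrt2L_f)\,\mathcal E(j)$. So $p_k$ and $s_k$ are bounded by the right-hand sides of (3.2) and (3.3). The last assertion of the theorem follows from (3.7). ∎

## Appendix

### A.1. Proof of Lemmas 2.1 and 2.2

*Proof of Lemma 2.1.* Let $t\in(t_j,t_{j+1})$. Since $\alpha\le1$, we have $(t_r-t_j)^{\alpha-1}\le(t_r-t)^{\alpha-1}$. If $j>k$, then $\Delta_j\le R_\pi(t_j-t_k)$, so

$$
t_j-t_k\le t-t_k\le(1+R_\pi)(t_j-t_k).
$$

Hence $(t_j-t_k)^{\gamma-1}\le(1+R_\pi)^{(1-\gamma)_+}(t-t_k)^{\gamma-1}$. When $\gamma\ge1$, this last inequality also holds for $j=k$. Multiply the two bounds, integrate over $t$ and sum over $j$. ∎

*Proof of Lemma 2.2.* By dominated convergence, $B_{\beta,\gamma'}\to0$ as $\gamma'\to\infty$. The series therefore converges by the ratio test.

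The matrix $I_{1/2}$ is nonnegative and strictly triangular. Iterating the hypothesis gives $u\le\sum_{n<N}c^nI_{1/2}^nw$. Let $\pi_n=\prod_{i<n}B_{\beta,\gamma+i\beta}$, and let $\sum'$ run over the indices in the definition of $(I_\gamma\,\cdot)_k$. We claim that, for every $w\ge0$,

$$
(I_\gamma I_{1/2}^nw)_k\le\pi_n{\sum_j}'(t_j-t_k)^{\gamma+n\beta-1}a_jw_j\le\pi_nT^{n\beta}(I_\gamma w)_k.\tag{A.1}
$$

The second inequality is clear, and the first is an equality for $n=0$. To pass from $n$ to $n+1$, apply it to $I_{1/2}w$ and exchange the sums. Since $a_j\le\Delta_j(t_r-t_j)^{\beta-1/2}$ for $j<r$, the coefficient of $a_rw_r$ is at most

$$
\pi_n{\sum_{j<r}}'\Delta_j(t_r-t_j)^{\beta-1}(t_j-t_k)^{\gamma+n\beta-1}\le\pi_{n+1}(t_r-t_k)^{\gamma+(n+1)\beta-1},
$$

by Lemma 2.1. This proves the claim. Multiply (A.1) by $c^n$ and sum over $n$. ∎

### A.2. Proof of Lemma 3.2

By (A$_F$) and the truncation, $|\varphi_j|$ and $|\hat\varphi_j|$ are almost surely at most $F_j$. The bound on $S_{Y,k}$ follows at once. The bound on $\hat S_{Z,k}$ follows from the conditional Minkowski inequality and (A$_H$).

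Both sets of levels satisfy $C_{y,j}+\sqrt{\tau_j}\,C_{z,j}\le C(C_\xi+C_f\tau_j^{\theta_c})$. Hence $F_j\le C'(C_\xi\tau_j^{\beta-1}+C_f\tau_j^{\theta_c-1})$, and Lemma 2.1 gives the last assertion. ∎

### A.3. The constants of Gobet and Turkedjiev

This subsection is needed only to match the form in which [4] writes its constants.

Call $G$ *admissible* for $(\gamma,c)$ if it can replace $G_\gamma(c)$ in Lemma 2.2. Our proofs remain valid with any admissible constant. Admissibility persists when $c$ decreases.

If $G$ is admissible, then so is $G'=1+cB_{\beta,\gamma}T^\beta G$. Indeed, $u\le w+cI_{1/2}u$ implies the same inequality for the pair $(I_{1/2}u,I_{1/2}w)$. By (A.1) with $n=1$,

$$
I_\gamma u\le I_\gamma w+cI_\gamma I_{1/2}u\le I_\gamma w+cG\,I_\gamma I_{1/2}w\le G'I_\gamma w .
$$

We may therefore use $G\wedge G'$ throughout.

*The theorem.* In place of $\Gamma_y$ and $\Gamma_z$, [4] has

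$$
2+4L_f\mathcal C^{(1)}\big(1+B_{\beta,1}T^\beta(C_M+2\sqrt T)\big),\qquad
C_M\Big[1+\sqrt2L_f\mathcal C^{(1/2)}\big(1+B_{\beta,1/2}T^\beta(C_M+2\sqrt T)\big)\Big].
$$

There $\mathcal C^{(\gamma)}$ serves as an admissible constant for the larger value $L_f(\sqrt2C_M+4\sqrt T)$ of $c$. Lemma 2.2 provides one. The numbers $B_{\alpha,\gamma}$ of [4] are at least ours. For $G=\mathcal C^{(\gamma)}$ and $c=\sqrt2L_f(C_M+\sqrt T)$,

$$
(1\vee\sqrt2L_f)(G\wedge G')\le G'\vee\sqrt2L_fG\le1+\sqrt2L_fG\big(1+B_{\beta,\gamma}T^\beta(C_M+\sqrt T)\big).
$$

So Theorem 3.3 holds with the constants of [4], whichever admissible $\mathcal C^{(\gamma)}$ is chosen.

*The truncation levels.* Take $c=L_f(C_M+\sqrt T)$. In $\rho_{\gamma,k}$, use $G'$ in front of the term in $C_f$, and $G$ in front of the other two. In the bound on $Y_k$, use $\eta_k\le C_\xi$ and $\tau_k\le T$ in those two terms. In the bound on $Z_k$, use $\tau_k^\beta\le T^\beta$ in the term containing $\eta_k$. This yields the levels of [4, Corollary 2.6].

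*The response bounds.* We used $\bar C_{y,k}^2$ and $\bar C_{z,k}^2$ only as bounds on the conditional variances of $S_{Y,k}$ and $\hat S_{Z,k}$. The constants of [4, Lemma 3.7] may be used instead. The second has exactly this meaning there. The first is computed from the levels $C_{y,j},C_{z,j}$, which the true solution also obeys.
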